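# A short proof that smoothly equivalent real-analytic CR manifolds need not be biholomorphic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kossovskiy and Lamel proved that, in every positive CR dimension and codimension, there are holomorphically nondegenerate real-analytic CR manifolds that are $C^\infty$ CR-equivalent but not biholomorphically equivalent. We give an elementary proof with explicit examples. It rests on one classical fact: Euler's equation $w^3f'+f=w^2$ has a smooth solution on the real line, but no solution analytic at $0$.

## 1. Introduction

A generic real-analytic submanifold of complex space is *holomorphically nondegenerate* if no nonzero germ of a $(1,0)$ vector field with holomorphic coefficients is tangent to it. We prove the main theorem of Kossovskiy and Lamel [KL, Theorem 2].

**Theorem.** *For all integers $n,k\ge1$ there are germs $(N_0,0)$ and $(N_1,0)$ of real-analytic, holomorphically nondegenerate CR submanifolds of $\mathbb C^{n+k}$, of CR dimension $n$ and CR codimension $k$, such that there is a $C^\infty$ CR diffeomorphism $(N_0,0)\to(N_1,0)$ but no real-analytic one.*

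The case $n=k=1$ disproves the conjecture of Ebenfelt and Huang [EH] that smooth CR diffeomorphisms between Levi nonflat real-analytic hypersurfaces in $\mathbb C^2$ are analytic.

**Previous proofs.** The proof in [KL] uses Segre varieties to associate singular second-order ODEs with hypersurfaces, and determines which of these ODEs come from real hypersurfaces. It constructs sectorial equivalences of ODEs by Poincaré–Dulac normalization and Sibuya's theorem. A uniqueness argument then shows that these equivalences preserve the real hypersurfaces. A further argument treats $n>1$.

For $n=k=1$ there is a second route. Kossovskiy and Shafikov [KS], also through second-order ODEs, constructed hypersurfaces in $\mathbb C^2$ that are formally but not holomorphically equivalent. Kossovskiy, Lamel and Stolovitch [KLS] proved by multisummability theory that formally equivalent real-analytic hypersurfaces in $\mathbb C^2$ are smoothly CR-equivalent. I know of no other proof.

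**What is new.** The examples and the proof are new. Given a holomorphic vector field $\xi$ with real coefficients, we move each point $(z,u)$ of the hyperplane $\mathbb C^n\times\mathbb R$ along $\xi$ for the imaginary time $i|\operatorname{Im}z|^4$. The result is a real-analytic hypersurface. We do this for two vector fields that are conjugate by a shear built from a solution of Euler's equation.

The same shear is a smooth CR equivalence of the two hypersurfaces. Conversely, a comparison of Taylor coefficients turns any holomorphic equivalence into a convergent solution of Euler's equation.

The argument treats all $n$ at once. It uses no Segre varieties, normal forms or summability theory. From CR geometry it needs only two textbook facts [BER]:

* The rank of the Levi form is a biholomorphic invariant.
* A real-analytic CR function on a generic real-analytic submanifold has a unique local holomorphic extension. Hence real-analytic CR diffeomorphisms between such submanifolds of $\mathbb C^{n+k}$ extend to local biholomorphisms.

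The idea of using an irregular singular ODE comes from [KS] and [KL]. So do the product with $\mathbb R^{k-1}$ in Section 6 and the transport of a symmetry in Section 7. Lemma 1 goes back, up to a change of variable, to Euler [Eu].

## 2. Euler's equation

Let $S=\{w\in\mathbb C:\operatorname{Re}w^2>0\}$.

**Lemma 1.** *The equation*
$$w^3f'(w)+f(w)=w^2\tag{1}$$
*has no solution holomorphic near $0$. The function*
$$f(w)=\int_0^\infty \frac{w^2e^{-s}}{1+2sw^2}\,ds$$
*is a holomorphic solution on $S$. It is real and $C^\infty$ on $\mathbb R$, and $f(0)=0$.*

*Proof.* A power series solution $\sum a_jw^j$ has $a_2=1$ and $a_{j+2}=-ja_j$ for $j\ge1$. So $a_{2j+2}=(-2)^jj!$, and the series diverges.

Put $q=w^2/(1+2sw^2)$. For $s\ge 0$ and $w\in S\cup\{0\}$ we have $|1+2sw^2|\ge1$. Every $w$-derivative of $q$ is a polynomial in $(s,w)$ divided by a power of $1+2sw^2$. We may therefore differentiate under the integral, so $f$ is holomorphic on $S$ and smooth on $\mathbb R$. Since $w^3q_w=-q_s$, integration by parts gives
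$$w^3f'=-\int_0^\infty e^{-s}q_s\,ds=w^2-f.\qquad\square$$

## 3. The hypersurfaces

Write points of $\mathbb C^n\times\mathbb C$ as $(z,w)=(x+iy,u+iv)$, and let $e_1=(1,0,\dots,0)\in\mathbb R^n$. A dot denotes the Euclidean inner product on $\mathbb R^n$. From now on we work near the origin.

For $c\in\{0,1\}$ consider the holomorphic vector field
$$\xi_c(z,w)=\big(b_c(z,w),\,w^3\big),\qquad b_c(z,w)=c\,w^2e_1-z.$$
Its flow for small complex time $t$ is
$$\varphi_c^t(z,w)=\left(e^{-t}z+c\,e_1\int_0^t\frac{w^2e^{s-t}}{1-2sw^2}\,ds,\ \ \frac{w}{\sqrt{1-2tw^2}}\right).\tag{2}$$
Define
$$P_c:\mathbb C^n\times\mathbb R\to\mathbb C^{n+1},\qquad P_c(z,u)=\varphi_c^{\,i|y|^4}(z,u).$$
This map is real-analytic and agrees with the inclusion to first order at $0$. It therefore parametrizes a germ at $0$ of a real-analytic hypersurface, which we call $M_c$.

We write $O_m$ for any real-analytic function of $(x,y,u)$, scalar or vector valued, whose expansion in powers of $y$ has no terms of degree less than $m$. "Degree" always means degree in $y$.

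**Lemma 2.** *The hypersurface $M_c$ has an equation*
$$v=u^3\Big(|y|^4-4|y|^6\,y\cdot b_c(x,u)+O_8\Big).\tag{3}$$
*Its Levi form vanishes on the subset $\mathbb R^{n+1}\cup\{w=0\}$ and is nondegenerate elsewhere.*

*Proof.* Write $P_c(z,u)=(X+iY,U+iV)$. Expanding (2) to first order in $t=i|y|^4$ gives
$$X=x+O_5,\quad Y=y+|y|^4b_c(x,u)+O_8,\quad U=u(1+O_8),\quad V=u^3(|y|^4+O_8).$$
The change of coordinates $(x,y,u)\mapsto(X,Y,U)$ preserves $\{y=0\}$, so it preserves the meaning of $O_m$. Its inverse satisfies
$$y=Y-|Y|^4b_c(X,U)+O_5,\qquad u=U(1+O_8).$$
Substituting these into $V$ gives (3).

Let $\rho$ be the right side of (3) minus $v$. The fields $L_j=\partial_{z_j}-(\rho_{z_j}/\rho_w)\partial_w$ form a basis of $T^{1,0}M_c$, and $\rho_{z_j}/\rho_w=u^3O_3$. In this basis the Levi form has entries
$$\rho_{z_j\bar z_l}+u^3O_3=u^3\big(|y|^2\delta_{jl}+2y_jy_l+O_3\big).$$
This matrix is zero if $y=0$ or $u=0$, and is definite otherwise. By (3), the conditions $y=0$ and $u=0$ define the subsets $\mathbb R^{n+1}$ and $\{w=0\}$ of $M_c$. $\square$

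## 4. The smooth equivalence

**Proposition 3.** *With $f$ as in Lemma 1, the shear $h(z,w)=(z+f(w)e_1,\,w)$ restricts to a $C^\infty$ CR diffeomorphism $\Phi:(M_0,0)\to(M_1,0)$.*

*Proof.* The map $h$ is holomorphic on $\mathbb C^n\times S$, and equation (1) says that $dh(\xi_0)=\xi_1\circ h$ there.

Let $u\neq0$ and $\tau$ be real. The last component of $\varphi_0^{i\tau}(z,u)$ has square $u^2/(1-2i\tau u^2)$, so it lies in $S$. Hence
$$h\big(\varphi_0^{i\tau}(z,u)\big)=\varphi_1^{i\tau}\big(h(z,u)\big),$$
because both sides solve $dp/d\tau=i\xi_1(p)$ and agree at $\tau=0$.

Since $f$ is real and smooth on $\mathbb R$, the map $h$ restricts to a smooth diffeomorphism $h_0$ of $\mathbb C^n\times\mathbb R$ that fixes $0$ and leaves $y$ unchanged. Taking $\tau=|y|^4$ above, we get $h\circ P_0=P_1\circ h_0$ for $u\ne0$.

Thus the smooth diffeomorphism $\Phi=P_1\circ h_0\circ P_0^{-1}:M_0\to M_1$ agrees with the holomorphic map $h$ on the dense open set $M_0\setminus\{w=0\}$. By continuity, it agrees with $h$ and satisfies the tangential Cauchy–Riemann equations on all of $M_0$. $\square$

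## 5. There is no holomorphic equivalence

**Proposition 4.** *No germ of a biholomorphism of $(\mathbb C^{n+1},0)$ maps $M_0$ into $M_1$.*

*Proof.* Suppose that $H=(F,G)$ does, where $F$ takes values in $\mathbb C^n$ and $G$ in $\mathbb C$.

*Step 1: $H$ is real.* The map $H$ preserves the vanishing of the Levi form. By Lemma 2, $H(p)$ is therefore real at every $p\in\mathbb R^{n+1}$ with $G(p)\neq0$. Such points are dense in $\mathbb R^{n+1}$, because $G\not\equiv0$. So $H$ and all its complex derivatives are real on $\mathbb R^{n+1}$.

*Step 2: $G$ depends only on $w$.* Use $(x,y,u)$ as coordinates on $M_0$. By Step 1, $\operatorname{Im}F=O_1$ on $M_0$. Equation (3) for $M_1$ then gives
$$\operatorname{Im}G=(\operatorname{Re}G)^3\Big(|\operatorname{Im}F|^4-4|\operatorname{Im}F|^6\,\operatorname{Im}F\cdot b_1(\operatorname{Re}F,\operatorname{Re}G)\Big)+O_8\tag{4}$$
on $M_0$. The left side is $G_z(x,u)\,y+O_2$, and the right side is $O_4$. So $G_z$ vanishes on $\mathbb R^{n+1}$, hence identically, and $G=g(w)$. Put
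$$\gamma(u)=F(0,u),\qquad A(u)=F_z(0,u).$$
Since $H$ is invertible, $g'(0)\ne0$ and the real matrix $A(u)$ is invertible.

*Step 3: the image of the $u$-axis solves Euler's equation.* Set $x=0$. Since $b_0(0,u)=0$, equation (3) for $M_0$ becomes $v=u^3|y|^4+O_8$. Expand $H(iy,u+iv)$ about the real point $(0,u)$. With $g,\gamma,A$ evaluated at $u$, we get
$$\begin{aligned}
\operatorname{Re}G&=g+O_8,&\qquad \operatorname{Im}G&=u^3g'\,|y|^4+O_8,\\
\operatorname{Re}F&=\gamma+O_2,&\qquad \operatorname{Im}F&=Ay+C+u^3|y|^4\gamma'+O_5.
\end{aligned}$$
Here $C$ is the cubic part of $\operatorname{Im}F(iy,u)$, which is an odd function of $y$. Substitution in (4) gives
$$\begin{aligned}
u^3g'|y|^4={}&g^3|Ay|^4+4g^3|Ay|^2\,Ay\cdot C\\
&+4|Ay|^2\,Ay\cdot\Big(u^3|y|^4g^3\gamma'-g^3|Ay|^4\,b_1(\gamma,g)\Big)+O_8 .
\end{aligned}$$
The three explicit terms on the right have degrees 4, 6 and 7. Comparing terms of degree 4 gives $g^3|Ay|^4=u^3g'|y|^4$. Using this, the vanishing of the term of degree 7 reads
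$$u^3|y|^4|Ay|^2\;Ay\cdot\big(g^3\gamma'-g'\,b_1(\gamma,g)\big)=0 .$$
This holds for all $y$, and $A$ is invertible. Hence
$$g^3\gamma'=g'\,b_1(\gamma,g)=g'\,(g^2e_1-\gamma).$$
The first component of this identity says that $\gamma_1\circ g^{-1}$ solves (1). This function is holomorphic near $0$, which contradicts Lemma 1. $\square$

## 6. Proof of the Theorem

Let $N_c=M_c\times\mathbb R^{k-1}\subset\mathbb C^{n+1}\times\mathbb C^{k-1}$, and call the last $k-1$ coordinates $\zeta$. This is a generic real-analytic submanifold of CR dimension $n$ and codimension $k$.

*Holomorphic nondegeneracy.* Let $Z$ be a germ of a holomorphic vector field tangent to $N_c$. Since $Z(\operatorname{Im}\zeta)=0$ on $N_c$, its $\zeta$-components vanish there. Applying the fields $\bar L_l$ to the identity $Z\rho=0$ on $N_c$ shows that its $(z,w)$-part lies in the kernel of the Levi form of $M_c$. By Lemma 2, $Z$ vanishes on a dense subset of $N_c$. As $N_c$ is generic, $Z=0$.

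*Smooth equivalence.* By Proposition 3, $\Phi\times\mathrm{id}:(N_0,0)\to(N_1,0)$ is a $C^\infty$ CR diffeomorphism.

*No analytic equivalence.* A real-analytic CR diffeomorphism $(N_0,0)\to(N_1,0)$ would extend to a biholomorphism $(H,K)$, where $K$ is the $\mathbb C^{k-1}$-component. Each component $\kappa(z,w)$ of $K(z,w,0)$ is real on $M_0$, and in particular on $\mathbb R^{n+1}$.

In the identity $\operatorname{Im}\kappa=0$ on $M_0$, the terms of degree 1 give $\kappa_z=0$, as in Step 2. The terms of degree 4 then give $u^3\kappa'(u)=0$. So $K(z,w,0)$ is constant, and $(z,w)\mapsto H(z,w,0)$ has invertible differential. This map sends $(M_0,0)$ into $(M_1,0)$, contradicting Proposition 4. $\square$

## 7. Infinitesimal automorphisms

The same example gives the second main result of [KL, Theorem 5]. Let $\mathfrak{hol}^\infty(M,0)$ be the algebra of germs of $(1,0)$ vector fields along $M$ that have smooth CR coefficients and whose real part is tangent to $M$. Let $\mathfrak{hol}^\omega(M,0)$ be the subalgebra of fields with real-analytic coefficients. Let $\mathfrak{aut}^\infty(M,0)$ and $\mathfrak{aut}^\omega(M,0)$ be the corresponding subalgebras of fields vanishing at $0$.

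**Corollary.** *For every $n\ge1$, the holomorphically nondegenerate hypersurface $M_1\subset\mathbb C^{n+1}$ satisfies*
$$\mathfrak{hol}^\omega(M_1,0)\subsetneq\mathfrak{hol}^\infty(M_1,0),\qquad \mathfrak{aut}^\omega(M_1,0)\subsetneq\mathfrak{aut}^\infty(M_1,0).$$

*Proof.* The real-time flow of $w^3\partial_w$ commutes with $\varphi_0^t$, preserves $\mathbb C^n\times\mathbb R$, and leaves $y$ unchanged. It therefore preserves $M_0$. Pushing this field forward by $\Phi$ and using (1), we get
$$(w^2-f(w))\,\partial_{z_1}+w^3\partial_w\in\mathfrak{aut}^\infty(M_1,0).$$
By Lemma 1, its restriction to the $u$-axis, which lies in $M_1$, is not analytic at $0$. $\square$
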